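\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=27mm]{geometry}
\setlist[enumerate]{font=\upshape}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\stautilt}{\operatorname{s\tau\text{-}tilt}}
\newcommand{\twosilt}{\operatorname{2\text{-}silt}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\Soc}{\operatorname{Soc}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\GU}{\mathrm{GU}}
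\newcommand{\PGU}{\mathrm{PGU}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}

\title[Support $\tau$-tilting modules and hyperfocal subgroups]{On support $\tau$-tilting modules over blocks and their hyperfocal subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Koshio and Kozakai determined the support $\tau$-tilting modules over a block which covers a cyclic block of a normal subgroup of $p$-power index. We show that the normal subgroup is not needed: a block with cyclic hyperfocal subgroup and $e$ simple modules has $\binom{2e}{e}$ support $\tau$-tilting modules, and a block with tame hyperfocal subgroup has finitely many. Hiramae and Kozakai conjectured that, for group algebras, these are the only $\tau$-tilting finite cases. We disprove this in every characteristic $p\neq3$ by means of the unitary groups of degree three. It follows that $\tau$-tilting finiteness of a block is neither determined by its fusion system nor preserved by derived equivalences.
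\end{abstract}
\maketitle

\section{Introduction}

Support $\tau$-tilting modules were introduced by Adachi--Iyama--Reiten \cite{AIR}. The basic ones over an algebra $\Lambda$ form a partially ordered set $\stautilt\Lambda$, and $\Lambda$ is called \emph{$\tau$-tilting finite} if this set is finite. When $\Lambda$ is symmetric, $\stautilt\Lambda$ is isomorphic to the poset of two-term tilting complexes. For a block of a finite group it thus records the simplest derived equivalences starting from the block, which connects it with Brou\'e's abelian defect group conjecture.

Let $k$ be an algebraically closed field of characteristic $p>0$ and $G$ a finite group. A block of $kG$ with cyclic defect group and $e$ simple modules has $\binom{2e}{e}$ support $\tau$-tilting modules \cite{AMN}, and tame blocks are $\tau$-tilting finite \cite{EJR}. Now let $G$ be normal of $p$-power index in $\widetilde G$, and let $\widetilde B$ be the block of $k\widetilde G$ covering a block $B$ of $kG$. Koshio and Kozakai \cite{KK1} proved that $\stautilt B\cong\stautilt\widetilde B$ if $B$ is $\tau$-tilting finite and its indecomposable modules are invariant under the inertial group $I_{\widetilde G}(B)$. They deduced that $\#\stautilt\widetilde B=\binom{2e}{e}$ if $B$ has a cyclic defect group. Later they removed both hypotheses.

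\begin{proposition}[\cite{KK2}]\label{prop:KK}
Induction gives an isomorphism from the poset of $I_{\widetilde G}(B)$-invariant elements of $\stautilt B$ onto $\stautilt\widetilde B$.
\end{proposition}

A version for skew group algebras is in \cite{KKKMM}. A Sylow $p$-subgroup of $O^p(G)$ is called a \emph{hyperfocal subgroup} of $G$. Let us call a $p$-group \emph{tame} if $p=2$ and it is dihedral (the Klein four group included), semidihedral or generalized quaternion. Hiramae and Kozakai \cite[Proposition 1.1]{HK} observed that, by Proposition \ref{prop:KK}, $kG$ is $\tau$-tilting finite if the hyperfocal subgroup of $G$ is cyclic or tame. They conjectured the converse, which has been verified for several families of semidirect products \cite{HK,Hir}.

These results depend on a normal subgroup of $G$. However, Puig \cite{Puig} attached a hyperfocal subgroup, and also a hyperfocal subalgebra, to every block. This suggests the following question:
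\begin{quote}
\textit{To what extent does the hyperfocal subgroup of a block control its support $\tau$-tilting modules?}
\end{quote}
Our first result gives the sufficient conditions for arbitrary blocks.

\begin{theorem}\label{thm:hyp}
Let $B$ be a block of $kG$ with defect group $P$, hyperfocal subgroup $Q$ and hyperfocal subalgebra $D$.
\begin{enumerate}
\item $\stautilt B$ is isomorphic to the poset of $P$-invariant elements of $\stautilt D$.
\item If $Q$ is cyclic and $B$ has $e$ simple modules, then $\#\stautilt B=\binom{2e}{e}$. If moreover $Q\neq1$, then $\stautilt B$ is isomorphic to the poset $\stautilt D$ of the Brauer tree algebra $D$.
\item If $Q$ is tame, then $B$ is $\tau$-tilting finite.
\end{enumerate}
\end{theorem}

A block covering a cyclic block of a normal subgroup of $p$-power index has a cyclic hyperfocal subgroup, so (2) contains the count of \cite{KK1}. Part (1) applies the method of \cite{KK2,KKKMM} to Puig's subalgebra, and (2) then rests on the description of $D$ by Hu--Zhang--Zhou \cite{HZZ}. For (3) we bound the multiplicities in the characters of two-term tilting complexes.

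With the converse conjectured in \cite{HK}, Theorem \ref{thm:hyp} would give a classification of the $\tau$-tilting finite group algebras. Our main result is that this converse is false.

\begin{theorem}\label{thm:unitary}
Let $q$ be a prime power. Assume that $p\geq5$ and $p\mid q+1$, or that $p=2$ and $4\mid q+1$. Let $m$ be the $p$-part of $q+1$.
\begin{enumerate}
\item The principal block of $k\SU_3(q)$ has exactly $40$ basic support $\tau$-tilting modules.
\item The group algebras $k\GU_3(q)$ and $k\PGU_3(q)$ are $\tau$-tilting finite. The hyperfocal subgroup of both groups is $C_m\times C_m$ if $p\geq 5$ and $C_m\wr C_2$ if $p=2$, so it is neither cyclic nor tame.
\end{enumerate}
\end{theorem}

If $3\nmid q+1$, then $\PGU_3(q)\cong\SU_3(q)$ is simple. By Dirichlet's theorem, the conjecture of Hiramae and Kozakai therefore fails for infinitely many simple groups in each characteristic $p\neq3$. We do not settle it for $p=3$. The same blocks show that no criterion in terms of fusion can replace the conjecture for blocks.

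\begin{corollary}\label{cor:derived}
Let $p\geq5$ divide $q+1$. The principal block of $k\SU_3(q)$ is $\tau$-tilting finite, and its Brauer correspondent is not. Consequently:
\begin{enumerate}
\item $\tau$-tilting finiteness of a block is not determined by its fusion system, even for principal blocks with abelian defect groups;
\item $\tau$-tilting finiteness of symmetric algebras is not preserved by derived equivalences.
\end{enumerate}
\end{corollary}

Part (2) uses the derived equivalence of Kunugi--Waki \cite{KW}. It gives a negative answer to \cite[Question 1.1]{MW}.

Throughout, $k$-algebras are finite dimensional and modules are finitely generated left modules. We write $\Rad$ and $\Soc$ for radical and socle. A \emph{brick} is a module with endomorphism algebra $k$. Composition factors of a uniserial module are listed from the top.

Sections \ref{sec:tau} and \ref{sec:mod} contain the material we need from $\tau$-tilting theory and from modular representation theory. Theorems \ref{thm:hyp} and \ref{thm:unitary} are proved in Section \ref{sec:proof}. Section \ref{sec:app} contains the proof of Corollary \ref{cor:derived} and examples.

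\section{Preliminaries for $\tau$-tilting theory}\label{sec:tau}

\subsection{Two-term silting complexes}
Let $\Lambda$ be an algebra with indecomposable projective modules $P_1,\dots,P_l$. A \emph{two-term complex} is a complex $X=(X^{-1}\to X^0)$ of projective modules, viewed in the bounded homotopy category of projectives. Its \emph{$g$-vector} $g(X)\in\mathbb Z^l$ is $[X^0]-[X^{-1}]$, written in the basis $[P_1],\dots,[P_l]$. It is \emph{presilting} if $\Hom(X,X[1])=0$, and \emph{silting} if in addition it generates the homotopy category as a thick subcategory. The basic two-term silting complexes form a poset $\twosilt\Lambda$, in which $X\geq X'$ means $\Hom(X,X'[1])=0$. Over a symmetric algebra, silting complexes are tilting \cite[Example 2.8]{AI}.

\begin{proposition}\label{prop:tau}
\begin{enumerate}
\item \textup{\cite{AIR}} The functor $H^0$ induces an isomorphism of posets $\twosilt\Lambda\cong\stautilt\Lambda$. Their Hasse diagram is $l$-regular.
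\item \textup{\cite{AIR}} A two-term presilting complex is a summand of a two-term silting complex. It is silting if and only if it has $l$ non-isomorphic indecomposable summands.
\item \textup{\cite[Theorem 6.5]{DIJ}} A two-term presilting complex is determined up to isomorphism by its $g$-vector.
\item \textup{\cite[Theorem 4.2]{DIJ}} $\Lambda$ is $\tau$-tilting finite if and only if it has finitely many bricks. In particular this property passes to factor algebras.
\item \textup{\cite[Theorem 11]{EJR}} If an ideal $I$ is generated by central elements of $\Rad\Lambda$, then $\#\stautilt\Lambda=\#\stautilt\Lambda/I$.
\end{enumerate}
\end{proposition}

For a two-term complex $X$ and a module $M$, let
\[
X(M)\colon\Hom_\Lambda(X^0,M)\longrightarrow\Hom_\Lambda(X^{-1},M)
\]
be the induced map, and let $\cT(X)$ be the class of modules $M$ for which it is surjective. This class is closed under direct sums and factor modules. For a second two-term complex $X'$, the space $\Hom(X,X'[1])$ is the cokernel of $X(H^0(X'))$. Hence
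\begin{equation}\label{eq:crit}
\Hom(X,X'[1])=0\iff H^0(X')\in\cT(X).
\end{equation}

\subsection{Crossed products}
The next lemma is essentially contained in \cite{KK2,KKKMM}. We include the argument in the form which we need.

\begin{lemma}\label{lem:crossed}
Let $\Gamma$ be a finite $p$-group and $A=\bigoplus_{\gamma\in\Gamma}A_\gamma$ a $\Gamma$-graded algebra in which every $A_\gamma$ contains a unit. Put $D=A_1$ and $\Ind=A\otimes_D-$.
\begin{enumerate}
\item $\Ind\Res X\cong X^{\oplus|\Gamma|}$ for every two-term presilting complex $X$ over $A$.
\item Up to multiplicities of summands, $\Ind$ and $\Res$ are mutually inverse isomorphisms between the poset of $\Gamma$-invariant elements of $\twosilt D$ and $\twosilt A$.
\end{enumerate}
\end{lemma}

\begin{proof}
For an $A$-module $M$, let $a\in A_\gamma$ act on $k\Gamma\otimes_kM$ by $a(\delta\otimes v)=\gamma\delta\otimes av$. Then $a\otimes v\mapsto\gamma\otimes av$ is a natural isomorphism $\Ind\Res M\cong k\Gamma\otimes_kM$. All composition factors of $k\Gamma$ are trivial, so $\Ind\Res X$ has a filtration by subcomplexes with $|\Gamma|$ factors isomorphic to $X$. The filtration splits in each degree, and it splits in the homotopy category because $\Hom(X,X[1])=0$. This proves (1).

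The complex $\Res X$ is $\Gamma$-invariant. For a $\Gamma$-invariant complex $T$ over $D$ we have $\Res\Ind T\cong T^{\oplus|\Gamma|}$. By adjunction, for presilting $X,X'$ and invariant $T,T'$,
\begin{align*}
\Hom(\Res X,\Res X'[1])&\cong\Hom(X,X'[1])^{\oplus|\Gamma|},\\
\Hom(\Ind T,\Ind T'[1])&\cong\Hom(T,T'[1])^{\oplus|\Gamma|}.
\end{align*}
Both functors preserve generators, since $\Ind D=A$ and $\Res A$ is free. Now (2) follows.
\end{proof}

\subsection{Representation type}
Algebras $\Lambda$ and $\Lambda'$ are \emph{separably equivalent} if there are bimodules $M$ and $N$, projective on each side, such that $\Lambda$ is a bimodule summand of $M\otimes_{\Lambda'}N$ and $\Lambda'$ is one of $N\otimes_\Lambda M$.

\begin{proposition}\label{prop:type}
Let $\Lambda$ be a symmetric algebra which is not wild.
\begin{enumerate}
\item \textup{\cite{Lin11}} A symmetric algebra separably equivalent to $\Lambda$ is not wild.
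\item \textup{\cite{Ric}} An algebra derived equivalent to $\Lambda$ is symmetric and stably equivalent of Morita type to $\Lambda$. Hence it is not wild.
\item \textup{\cite[I.4]{Erd}} For an idempotent $f$, the symmetric algebra $f\Lambda f$ is not wild.
\item If $\Lambda$ is local, then it has elements $\xi,\eta$ such that it is spanned by
\begin{equation}\label{eq:words}
\xi^j,\quad \eta^j,\quad(\xi\eta)^j,\quad(\xi\eta)^j\xi,\quad(\eta\xi)^j,\quad(\eta\xi)^j\eta\qquad(j\geq0).
\end{equation}
\end{enumerate}
\end{proposition}

Part (4) is clear for $k[\xi]/(\xi^r)$. Otherwise it is read off from the list of tame local symmetric algebras in \cite[Theorem III.1]{Erd}: an algebra in that list is spanned either by the powers of its two generators or by the alternating words in them.

\section{Preliminaries for modular representation theory}\label{sec:mod}

\subsection{Hyperfocal subalgebras}
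Let $\cO$ be a complete discrete valuation ring of characteristic $0$ with residue field $k$, containing the $|G|$-th roots of unity. Let $K$ be an algebraic closure of its field of fractions.

Let $B$ be a block of $kG$ with a maximal Brauer pair $(P,e_P)$. The \emph{hyperfocal subgroup} $Q\trianglelefteq P$ is generated by the commutators $[u,h]$, where $(R,e_R)\leq(P,e_P)$, $u\in R$, and $h$ is a $p'$-element of $N_G(R,e_R)$. For the principal block, $Q=P\cap O^p(G)$.

Let $\widehat A$ be a source algebra of the block over $\cO$, and let $A=k\otimes\widehat A=ikGi$. We use the following standard facts \cite[Chapter 6]{Lin18}. The algebra $A$ is Morita equivalent to $B$, and it is projective as a left and as a right $kP$-module. The map $kP\to A$ is a split monomorphism of $kP$-bimodules, and the multiplication $A\otimes_{kP}A\to A$ is a split epimorphism of $A$-bimodules. Finally, $\Br_P(A^P)=jkC_G(P)j=kZ(P)j$, where $j=\Br_P(i)\neq0$.

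\begin{theorem}[{\cite[Theorem 1.8]{Puig}}]\label{thm:puig}
There is a $P$-stable unitary subalgebra $\widehat D$ of $\widehat A$, containing the image of $Q$, such that $\widehat A=\bigoplus_{u\in[P/Q]}\widehat Du$.
\end{theorem}

We call $D=k\otimes\widehat D$ the \emph{hyperfocal subalgebra} of $B$.

\begin{theorem}[{\cite[Theorem 1.3]{HZZ}}]\label{thm:hzz}
If $Q$ is cyclic and nontrivial, then $\widehat D$ is Rickard equivalent to $\cO(Q\rtimes E)$ for a $p'$-subgroup $E$ of $\operatorname{Aut}(Q)$.
\end{theorem}

In this situation $D$ is a symmetric algebra stably equivalent to a Brauer tree algebra. By \cite{GR} it is itself a Brauer tree algebra, and it has $|E|<p$ edges.

\subsection{Unitary groups}\label{ssec:unitary}
Let $p,q,m$ be as in Theorem \ref{thm:unitary} and let $n$ be the $p$-part of $q^2-1$. Thus $n=m\geq5$ for odd $p$, and $n=2m\geq8$ for $p=2$. Let $G=\SU_3(q)$ and let $B$ be the principal block of $kG$. Since $q\geq3$, the group $G$ is perfect with trivial Schur multiplier, so
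\begin{equation}\label{eq:H12}
\Ext^1_{kG}(k,k)=\Ext^2_{kG}(k,k)=0.
\end{equation}

\begin{proposition}[{\cite{Geck,OW,Hiss}}]\label{prop:dec}
The block $B$ has three simple modules $S_1=k$, $S_2$ and $S_3$. Its decomposition matrix is as follows.
\[
\begin{array}{c|ccc|c}
\text{degree}&S_1&S_2&S_3&\text{number of characters}\\\hline
1&1&0&0&1\\
q^2-q&0&1&0&1\\
q^3&1&2&1&1\\
q^2-q+1&1&1&0&m-1\\
q(q^2-q+1)&1&1&1&m-1\\
(q-1)(q^2-q+1)&0&0&1&(m-1)(m-2)/6\\
q^3+1&2&2&1&(n-m)/2
\end{array}
\]
\end{proposition}

The $S_i$ have different dimensions, so they are self-dual. Let $P_i$ be the projective cover of $S_i$. The table gives the Cartan invariants
\begin{equation}\label{eq:cartan}
c_{11}=c_{12}=2n,\qquad c_{13}=n,\qquad c_{22}=2n+3,\qquad c_{23}=n+1.
\end{equation}
It also shows that $\dim P_1=n(q^3+1)$. The character of $P_3$ is multiplicity free, so $\End(P_3)$ is commutative.

A Borel subgroup $H$ of $G$ has index $q^3+1$. It has a normal $p'$-subgroup $H_0$ such that $H/H_0$ is cyclic of order $n$. The projective module $\Ind_{H_0}^Gk$ has $P_1$ as a summand, so by comparing dimensions
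\begin{equation}\label{eq:P1}
P_1\cong\Ind_{H_0}^Gk.
\end{equation}

We need one entry of the character table \cite{SF,Geck}. Let $h=\operatorname{diag}(\lambda,\lambda^{-2},\lambda)\in H$, where $\lambda$ has order $m$. Its conjugacy class has $q^2(q^2-q+1)$ elements. Let $\theta$ be a faithful linear character of $H/H_0$, and choose a primitive $n$-th root of unity $\zeta$ with $\zeta^{-2}=\theta(h)$. Then $\Ind_H^G\theta$ has a unique irreducible constituent $\chi$ whose reduction involves $S_3$, and
\begin{equation}\label{eq:chi}
\begin{aligned}
\chi(1)&=q(q^2-q+1),&\chi(h)&=(q-1)\zeta+q\zeta^{-2}&&\text{if $p$ is odd},\\
\chi(1)&=q^3+1,&\chi(h)&=(q+1)\zeta^{-2}&&\text{if $p=2$}.
\end{aligned}
\end{equation}

\subsection{Lemmas}
The first lemma concerns an arbitrary block. The other three concern the block of Subsection \ref{ssec:unitary}.

\begin{lemma}\label{lem:D}
A hyperfocal subalgebra $D$ is symmetric and separably equivalent to $kQ$. Moreover $K\otimes\widehat D$ is semisimple.
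\end{lemma}

\begin{proof}
By Theorem \ref{thm:puig}, $A$ is graded by $P/Q$ with identity component $D$. Let $\sigma\colon kG\to k$ take the coefficient of $1$. It restricts to symmetrizing forms on $A$ and on $jkC_G(P)j=kZ(P)j$, and $\sigma=\sigma\circ\Br_P$ on $A^P$. Let $\sigma_1$ be the projection $A\to D$ followed by $\sigma$. The grading gives $\sigma_1(aa')=\sigma_1(a'a)$, so $\sigma_1(a)=\sigma(za)$ for some $z\in Z(A)$.

Let $1\neq u\in Z(P)$. The character of the lift of the projective module $kC_G(P)j$ vanishes at the central $p$-element $u$, which gives $\sigma(ui)=\sigma(uj)=0$. Hence $\sigma_1(ui)=\sigma(ui)$ for every $u\in Z(P)$. This means that $\sigma(\Br_P(z)uj)=\sigma(uj)$ for all such $u$, so $\Br_P(z)=j$. As $Z(A)$ is local, $z$ is a unit. Thus $\sigma_1$ is nondegenerate on $A$, and therefore on $D$.

The bimodule $A\otimes_{kP}A$ is graded by $P/Q$, with identity component $D\otimes_{kQ}D$. Take the image of $1$ under a bimodule section of the multiplication. Its component of degree $1$ commutes with $D$ and multiplies out to $1$. So $D$ is a bimodule summand of $D\otimes_{kQ}D$. A retraction $A\to kP$ followed by the projection $kP\to kQ$ shows that $kQ$ is a bimodule summand of $D$. Being a summand of $A$, the algebra $D$ is projective over $kQ$ on each side. This proves the separable equivalence.

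The radical of $K\otimes\widehat D$ is $P$-stable, so it generates a nilpotent ideal of the semisimple algebra $K\otimes\widehat A$. Hence it is zero.
\end{proof}

The structure of the permutation module in the next lemma is known \cite[Theorem 4.1]{Hiss}. We give a short proof.

\begin{lemma}\label{lem:perm}
The module $Y=\Ind_H^Gk$ is uniserial with factors $S_1,S_2,S_3,S_2,S_1$. Moreover $\dim\Ext^1(S_1,S_2)=\dim\Ext^1(S_2,S_1)=1$ and $\Ext^1(S_1,S_3)=\Ext^1(S_3,S_1)=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:P1}, $Y$ has simple top $S_1$, and by duality it has simple socle $S_1$. Its character is the sum of the trivial and the Steinberg character. So $V=\Rad Y/\Soc Y$ is self-dual with composition factors $S_2,S_2,S_3$.

Let $M$ be a $B$-module without the composition factor $S_1$. Then $M^{H_0}=0$ by \eqref{eq:P1}, so $\Ext^*_{kG}(Y,M)\cong\Ext^*_{kH}(k,M)=0$. Therefore
\begin{equation}\label{eq:ext}
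\Ext^1(k,M)\cong\Hom(\Rad Y,M)=\Hom(V,M).
\end{equation}
Taking $M=V$ and using \eqref{eq:H12}, we get $\End(V)\cong\Ext^1(k,V)\cong\Ext^1(k,\Rad Y)$. The exact sequence
\[
\Hom(k,k)\to\Ext^1(k,\Rad Y)\to\Ext^1(k,Y)\cong\Hom(H,k)
\]
now shows that $\dim\End(V)\leq2$.

If $S_3$ lay in the top or the socle of $V$, it would lie in both. Having multiplicity one, it would be a direct summand. A complement has two factors $S_2$, so we would get $\dim\End(V)\geq3$. Thus $S_3$ lies in neither, and $V$ is uniserial with factors $S_2,S_3,S_2$. The remaining claims follow from \eqref{eq:ext} and duality.
\end{proof}

\begin{lemma}\label{lem:center}
Some $z_0\in\Rad Z(B)$ acts on $\Hom(P_1,P_3)$ with a two-dimensional cokernel.
\end{lemma}

\begin{proof}
Let $W$ be the ring of Witt vectors of $k$, and let $\widehat P_3$ be the lift of $P_3$ to $WG$. The $W[H/H_0]$-module $\widehat P_3^{H_0}$ is projective and reduces to $P_3^{H_0}\cong\Hom(P_1,P_3)$. It has rank $c_{13}=n$ over $W$, so it is free of rank one. Hence the class sum $z$ of $h$ acts on it as multiplication by some $F\in W[H/H_0]$.

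After extending scalars, the $\theta$-eigenspace of $\widehat P_3^{H_0}$ lies in the $\chi$-isotypic component. So $\theta(F)=q^2(q^2-q+1)\chi(h)/\chi(1)$. By \eqref{eq:chi} this equals $q(q-1)\zeta+q^2\zeta^{-2}$ for odd $p$, and $q^2\zeta^{-2}$ for $p=2$. Since $q\equiv-1\pmod p$, in both cases
\begin{equation}\label{eq:val}
\theta(F)-3\equiv2\zeta+\zeta^{-2}-3=\zeta^{-2}(2\zeta+1)(\zeta-1)^2\pmod{pW[\zeta]}.
\end{equation}
The factor $2\zeta+1$ is a unit because $p\neq3$.

Put $\pi=\theta^{-1}(\zeta)-1\in k[H/H_0]$. Modulo $p$, the map $\theta$ is the natural surjection
\[
k[H/H_0]=k[\pi]/(\pi^n)\longrightarrow W[\zeta]/(p)=k[\pi]/(\pi^{n-n/p}),
\]
and $n-n/p\geq4$. So $F-3$ reduces to a unit multiple of $\pi^2$. The element $z_0=(z-3)1_B$ therefore has a two-dimensional cokernel. In particular it is not a unit of the local algebra $Z(B)$.
\end{proof}

\begin{lemma}\label{lem:Lambda}
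Let $A$ be the basic algebra of $B$, let $I$ be the ideal generated by $\Rad Z(A)$, and put $\Lambda=A/I$. Let $e_1,e_2,e_3$ be orthogonal idempotents corresponding to $S_1,S_2,S_3$. Then the following hold.
\begin{enumerate}[label=(\roman*)]
\item $\Lambda$ has an anti-automorphism fixing each $e_i$. There are elements
\[
a\in e_1\Lambda e_2,\qquad a^*\in e_2\Lambda e_1,\qquad b\in e_3\Lambda e_2,\qquad b^*\in e_2\Lambda e_3
\]
which give a basis of $\Rad\Lambda/\Rad^2\Lambda$.
\item With $x=a^*a$ and $y=b^*b$, we have $e_3\Lambda e_3=ke_3$, $x^2=0$ and $axy\in\Lambda a$.
\item $axb^*\neq0$ and $ay\notin\Lambda a$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $P_i$ are self-dual, so duality gives an anti-automorphism of $A$ fixing each $e_i$. It preserves $I$. Put $J=\Rad A$. We identify $B$-modules with $A$-modules and work in $A$ until the last step.

\emph{Step 1: the arrows.} By Lemma \ref{lem:perm} and \eqref{eq:H12}, there are $a\in e_1Ae_2$ and $a^*\in e_2Ae_1$ with
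\[
e_1J=aA,\qquad Je_1=Aa^*.
\]
Put $x=a^*a$. For any module $M$, the kernel of $a^*$ on $e_1M$ is $e_1\Soc M$. So $a^*$ is injective on $e_1Ae_3=a\,e_2Ae_3$. By \eqref{eq:cartan}, the subspace $x\,e_2Ae_3=a^*e_1Ae_3$ has codimension one in $e_2Ae_3$. It lies in $J^2$, whereas $e_2Ae_3\not\subseteq J^2$ by Lemma \ref{lem:perm}. Choose $b^*\in e_2Ae_3\setminus J^2$. By Nakayama's lemma,
\begin{equation}\label{eq:bases}
\begin{aligned}
&e_2Ae_3\text{ has the basis }x^jb^*\quad(0\leq j\leq n),\\
&e_1Ae_3\text{ has the basis }ax^jb^*\quad(0\leq j<n).
\end{aligned}
\end{equation}
In the same way we choose $b\in e_3Ae_2\setminus J^2$, and then $e_3Ae_2=b\,k[x]$. Put $y=b^*b$.

\emph{Step 2: two bricks.} The module $R=\Rad Y$ is uniserial with factors $S_2,S_3,S_2,S_1$, so it is a brick. We have $xR=0$, because $aR\subseteq\Soc R$. Hence for any generator $v\in e_2R$, the elements $v,bv,yv,ayv$ form a basis of $R$. Subtracting a multiple of $yv$ from $v$, we may assume that $av=0$. Thus $R$ is a factor module of
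\[
N=Ae_2/Aa.
\]
The kernel of right multiplication by $a$ on $Ae_1$ is $\Soc(Ae_1)$, so there is an exact sequence
\[
0\to S_1\to P_1\to P_2\to N\to0.
\]
By \eqref{eq:cartan}, the multiplicities of $S_1,S_2,S_3$ in $N$ are
\[
(2n,2n+3,n+1)-(2n-1,2n,n)=(1,3,1).
\]
Moreover $\Hom(S_1,N)\cong\Ext^2(S_1,S_1)=0$, so $a^*$ is injective on $e_1N$.

Let $w$ be the class of $e_2$ in $N$. Since $ayv\neq0$ in $R$, we have $ayw\neq0$, and hence $xyw\neq0$. So $J^4N\neq0$. As $\dim N=5$, the module $N$ is uniserial with basis
\[
w,\quad bw,\quad yw,\quad ayw,\quad xyw
\]
and factors $S_2,S_3,S_2,S_1,S_2$. We conclude that $axy\in Aa$ and $Je_2=Aa+Ab$. In particular $A$ is generated by the $e_i$, the elements $a,a^*,b,b^*$ and the commutative algebra $e_3Ae_3$. The module $JN$ is a brick, because its simple top $S_3$ has multiplicity one.

\emph{Step 3: central elements.} Let $r\in e_3Je_3$. By \eqref{eq:bases} and the nilpotency of $r$, we have $b^*r=f(x)b^*$ for a polynomial $f$ with $f(0)=0$. For a symmetrizing form $\sigma$ of $A$ and all $j\geq0$,
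\[
\sigma(rb\cdot x^jb^*)=\sigma(bx^jb^*r)=\sigma(bf(x)\cdot x^jb^*).
\]
The pairing between $e_3Ae_2$ and $e_2Ae_3$ is nondegenerate, so $rb=bf(x)$. It follows that
\[
z_r=f(aa^*)+f(x)+r
\]
commutes with all the generators found in Step 2. Hence $z_r\in\Rad Z(A)$, and both $r=z_re_3$ and $f(x)=z_re_2$ lie in $I$.

Apply this to $r=z_0e_3$, with $z_0$ as in Lemma \ref{lem:center}. We have $z_0e_1Ae_3=a\,k[x]f(x)b^*$, and this space has codimension $2<n$ in $e_1Ae_3$. By \eqref{eq:bases}, $f$ vanishes to order exactly two at $0$. Therefore $x^2\in I$.

\emph{Step 4: passing to $\Lambda$.} For $i\neq j$ we have $e_iIe_j\subseteq J^2$. Together with Steps 2 and 3, this proves (i) and (ii). The ideal $I$ annihilates every brick. In $R$ we have $av=0$ and $ayv\neq0$, so $ay\notin\Lambda a$.

Finally let $z\in\Rad Z(A)$ and write $zb^*=f(x)b^*$. As $z$ annihilates $JN$, we have $f(x)yw=0$. The elements $yw$ and $xyw$ are linearly independent and $x^2yw=0$, so $f$ vanishes to order at least two. Thus $e_1Ie_3\subseteq ax^2k[x]b^*$, and $axb^*\notin I$ by \eqref{eq:bases}.
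\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

The following computation is the core of Theorem \ref{thm:unitary}.

\begin{lemma}\label{lem:forty}
Let $\Lambda$ be a basic algebra with three simple modules which satisfies \textup{(i)--(iii)} of Lemma \ref{lem:Lambda}. Then $\#\stautilt\Lambda=40$.
\end{lemma}

\begin{proof}
Put $P_i=\Lambda e_i$ and $M_i=e_iM=\Hom(P_i,M)$. By (ii) we have $bb^*=bxb^*=0$, so $P_3$ is spanned by $e_3,b^*,ab^*,xb^*,axb^*$. By (iii) these five elements form a basis. The anti-automorphism shows that $e_3\Lambda e_2$ has dimension two, so it has the basis $b,bx$.

We define ten two-term complexes $X_i$ by giving the natural maps $X_i(M)$. The terms of $X_i$ are the positive and the negative part of its $g$-vector. The module $C_i=H^0(X_i)$ is generated by $v$, or by $v$ and $v'$, subject to the vanishing of the expressions in the third column. The last column follows from (ii).
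{\small
\[
\begin{array}{c|c|l|l}
&g(X_i)&X_i(M)&C_i\text{ is spanned by}\\\hline
X_1&(-1,1,0)&v\mapsto av&v,\ bv,\ yv,\ ayv,\ xyv\\
X_2&(-2,1,0)&v\mapsto(av,ayv)&v,\ bv,\ yv\\
X_3&(-1,0,1)&v\mapsto ab^*v&v,\ b^*v\\
X_4&(-1,0,2)&(v,v')\mapsto ab^*v+axb^*v'&v,\ v',\ b^*v,\ b^*v',\ xb^*v',\ ab^*v,\ ab^*v'\\
X_5&(0,-1,1)&v\mapsto b^*v&v\\
X_6&(0,-1,2)&(v,v')\mapsto b^*v+xb^*v'&v,\ v',\ b^*v,\ b^*v',\ ab^*v,\ ab^*v'\\
X_7&(0,1,-1)&v\mapsto bv&v,\ av,\ xv,\ axv,\ \Lambda bxv\\
X_8&(0,1,-2)&v\mapsto(bv,bxv)&v,\ av,\ xv,\ axv\\
X_9&(-1,1,-1)&v\mapsto(av,bv)&v\\
X_{10}&(-1,2,-2)&(v,v')\mapsto(av+axv',bv,bv')&v,\ v',\ av',\ xv',\ axv',\ \Lambda bxv'
\end{array}
\]}%
Consider the following twenty triples, grouped by the orthant containing their $g$-vectors.
{\small
\[
\begin{array}{c|l}
(+,+,+)&\{P_1,P_2,P_3\}\\\hline
(-,+,+)&\{P_2,P_3,X_1\},\ \{P_3,X_1,X_4\},\ \{X_1,X_3,X_4\},\ \{X_1,X_2,X_3\},\ \{X_2,X_3,P_1[1]\}\\\hline
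(-,-,+)&\{P_3,X_4,X_6\},\ \{X_3,X_4,X_6\},\ \{X_3,X_5,X_6\},\ \{X_3,X_5,P_1[1]\},\\
&\{X_5,P_1[1],P_2[1]\}\\\hline
(-,+,-)&\{P_2,X_1,X_7\},\ \{X_1,X_7,X_{10}\},\ \{X_7,X_8,X_{10}\},\ \{X_8,X_9,X_{10}\},\ \{X_1,X_9,X_{10}\},\\
&\{X_1,X_2,X_9\},\ \{X_2,X_9,P_1[1]\},\ \{X_9,P_1[1],P_3[1]\},\ \{X_8,X_9,P_3[1]\}
\end{array}
\]}

\emph{Step 1: the direct sum of each triple is presilting.} By \eqref{eq:crit} we must show that $H^0(X')\in\cT(X)$ whenever $X$ and $X'$, possibly equal, lie in a common triple. This is trivial if $X=P_i$ or $X'=P_i[1]$. The other cases are as follows.
\begin{itemize}[leftmargin=*]
\item $\cT(P_i[1])$ consists of the modules with $M_i=0$. It contains $C_2,C_3,C_5,C_9$ for $i=1$, the module $C_5$ for $i=2$, and $C_8,C_9$ for $i=3$.
\item $\cT(X_1)$ contains every module generated by $M_2+M_3$, and $\cT(X_7)$ contains every module generated by $M_2$. This covers all cases with $X=X_1$ or $X=X_7$.
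\item $\cT(X_2)$ contains $C_2,C_3,C_9$, for which $M_1=0$. It contains $C_1$, since there $M_1=k\,ayv$, and $v\mapsto(0,ayv)$, $yv\mapsto(ayv,0)$.
\item $\cT(X_3)$ is given by $M_1=ab^*M_3$ and contains $C_1,\dots,C_6$. Likewise $\cT(X_5)$ is given by $M_2=b^*M_3$ and contains $C_3,C_5,C_6$.
\item $\cT(X_4)$ contains $\cT(X_3)$ and $P_3$. The class $\cT(X_6)$ contains $P_3$, and hence $C_3,\dots,C_6$.
\item $\cT(X_8)$ contains $C_8,C_9$, for which $M_3=0$. It contains $C_7$, since there $M_3=k\,bxv$, and $v\mapsto(0,bxv)$, $xv\mapsto(bxv,0)$. The same argument with $v'$ applies to $C_{10}$.
\item Let $M$ be generated by $M_2$, so that $M_1=aM_2$ and $M_3=bM_2$. Let $L$ be the kernel of $b$ on $M_2$. Then
\[
M\in\cT(X_9)\iff aL=M_1,\qquad M\in\cT(X_{10})\iff aL+axL=M_1.
\]
The first condition holds for $C_2$ and $C_9$ since $M_1=0$, for $C_8$ since $L=M_2$, and for $C_1$ since $yv\in L$. It holds for $C_{10}$ since $M_2=L+k\,xv'$ and $axv'=-av\in aL$. So the second condition holds for these modules too. It also holds for $C_7$, since $M_2=L+k\,xv$ and $v\in L$.
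\end{itemize}

\emph{Step 2: the $X_i$ are indecomposable.} All differentials are radical maps, so it suffices to consider decompositions as complexes. The complexes $X_1,X_3,X_5,X_7$ are nonzero maps between indecomposable modules. For $X_2,X_8,X_9$, the term of degree $0$ is indecomposable, and neither component of the differential lies in the left ideal generated by the other; for $X_2$ this uses $ay\notin\Lambda a$. So the differential is a projective cover of its image, and the complex is indecomposable. For $X_4$ and $X_6$, the term of degree $-1$ is indecomposable, and the two components are linearly independent over $e_3\Lambda e_3=k$. So no summand $P_3$ splits off.

Over $\Lambda/\Rad^2\Lambda$, the complex $X_{10}$ becomes the sum of the reductions of $X_7$ and $X_9$, which are indecomposable. If $X_{10}$ were decomposable, its summands would therefore have the $g$-vectors of $X_7$ and $X_9$. By Proposition \ref{prop:tau}(3) we would have $X_{10}\cong X_7\oplus X_9$, and hence $C_7\in\cT(X_9)$. But in $C_7$ we have $bxv\neq0$, so $L=kv+e_2\Lambda bxv$. The homomorphism $C_7\to P_3$ with $v\mapsto b^*$ maps $aL$ into $k\,ab^*$ and maps $axv$ to $axb^*\notin k\,ab^*$. Thus $aL\neq e_1C_7$, a contradiction.

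\emph{Step 3: there are no other silting complexes.} In each of the four orthants, the cones spanned by the $g$-vectors of the listed triples cover the orthant. Indeed, let $r,s,t\geq0$.
\begin{itemize}[leftmargin=*]
\item For the vectors $(-r,s,t)$, the five cones are the successive regions cut out by the planes $r=s$, $r=s+t/2$, $r=s+t$ and $r=2s+t$.
\item For the vectors $(-r,-s,t)$, they are the successive regions cut out by the planes $t=2r+2s$, $t=r+2s$, $t=r+s$ and $t=s$.
\item For the vectors $(-r,s,-t)$, use the plane $s=1$ with coordinates $(r,t)$. The rays of $P_2,X_1,X_2,X_7,X_8,X_9,X_{10}$ meet it in
\[
(0,0),\ (1,0),\ (2,0),\ (0,1),\ (0,2),\ (1,1),\ (\tfrac12,1),
\]
and $P_1[1],P_3[1]$ give the directions of the two axes. The first six triples tile the triangle $r+t\leq2$, and the last three tile the rest of the quadrant.
\end{itemize}
The functor $\Hom_\Lambda(-,\Lambda)[1]$, twisted by the anti-automorphism, is a duality on two-term complexes which changes the sign of $g$-vectors. It gives twenty more triples, whose cones cover the other four orthants.

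By Steps 1 and 2 and Proposition \ref{prop:tau}(2), we have found $40$ distinct elements of $\twosilt\Lambda$. Let $T$ be any element of $\twosilt\Lambda$. A positive multiple of $g(T)$ is a non-negative integral combination of the $g$-vectors of one triple. By Proposition \ref{prop:tau}(3), every indecomposable summand of $T$ belongs to this triple. Hence $T$ is one of the $40$ complexes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyp}]
Let $A$ be a source algebra of $B$. Part (1) is Lemma \ref{lem:crossed} for the $P/Q$-grading of $A$ given by Theorem \ref{thm:puig}.

(2) If $Q=1$, then $B$ is nilpotent. It has one simple module and two support $\tau$-tilting modules. Otherwise $D$ is a Brauer tree algebra with fewer than $p$ simple modules, by Theorem \ref{thm:hzz}. The $p$-group $P$ fixes each of them, so it fixes all $g$-vectors. By Proposition \ref{prop:tau}(3) it acts trivially on $\twosilt D$. Hence $\stautilt B\cong\stautilt D$. The valency of the Hasse diagram shows that $D$ has $e$ simple modules, and $\#\stautilt D=\binom{2e}{e}$ by \cite{AMN}.

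(3) The algebra $kQ$ is tame, so $D$ is symmetric and not wild by Lemma \ref{lem:D} and Proposition \ref{prop:type}(1). Let $X$ be an indecomposable two-term presilting complex over $A$. It suffices to show that there are finitely many possibilities for $g(X)$.

Let $T$ be an indecomposable summand of $\Res X$. By Lemma \ref{lem:crossed}(1), $\Ind T\cong X^{\oplus c}$ for some $c\geq1$. By Proposition \ref{prop:tau}(2) and Lemma \ref{lem:crossed}(2), $T$ is a summand of a tilting complex over $D$. So $E=\End(T)$ is a local symmetric algebra which is not wild, by Proposition \ref{prop:type}(2),(3). Therefore $E$ is spanned by the words \eqref{eq:words} in two elements.

Lift $T$ to a two-term complex $\widehat T$ of projective $\widehat D$-modules. The complex $\Hom^\bullet(\widehat T,\widehat T)$ consists of free $\cO$-modules of finite rank, and its reduction has cohomology only in degree $0$. Hence $\widehat E=\End(\widehat T)$ is free over $\cO$ and $k\otimes\widehat E\cong E$. By Nakayama's lemma, $\widehat E$ is also spanned by the words \eqref{eq:words} in two elements. Since $K\otimes\widehat D$ is semisimple,
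\[
K\otimes\widehat E\cong\End\bigl(H^0(K\otimes\widehat T)\bigr)\times\End\bigl(H^{-1}(K\otimes\widehat T)\bigr).
\]
Suppose that a simple module occurs $d\geq1$ times in one of these two cohomology groups. Then the matrix algebra $M_d(K)$ is spanned by the words \eqref{eq:words} in two matrices. By the Cayley--Hamilton theorem the words with $j<d$ suffice. Thus $d^2\leq6d$, that is, $d\leq6$.

So there are finitely many possibilities for the class of $K\otimes\widehat T$ in the Grothendieck group of $K\otimes\widehat D$. The same is then true for the class of the induced complex over $K\otimes\widehat A$. The characters of the indecomposable projective modules of a block are linearly independent, so this class determines $g(\Ind T)=c\,g(X)$. This leaves finitely many possibilities for $g(X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unitary}]
Part (1) follows from Lemmas \ref{lem:Lambda} and \ref{lem:forty} and Proposition \ref{prop:tau}(5).

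(2) Put $G=\SU_3(q)$, $\widetilde G=\GU_3(q)$ and $L=\GU_2(q)\times\GU_1(q)\leq\widetilde G$. The centralizer of a semisimple element in the dual group of $\widetilde G$ is the group of rational points of a Levi subgroup, and it is isomorphic to $\widetilde G$, to $L$ or to a torus. By Bonnaf\'e--Rouquier \cite{BR}, every block of $k\widetilde G$ is therefore Morita equivalent to a unipotent block of one of these groups. Under our assumptions the only unipotent block of $\widetilde G$ is the principal block (\cite{FS} for odd $p$ and \cite{Bro} for $p=2$).

The hyperfocal subgroup of a block of $L$ is generated by commutators, so it lies in $\SU_2(q)\cong\mathrm{SL}_2(q)$. Hence it is cyclic or generalized quaternion, and the block is $\tau$-tilting finite by Theorem \ref{thm:hyp}. Blocks of tori are local algebras, so they are $\tau$-tilting finite as well.

It remains to treat the principal block of $k\widetilde G$. Let $G'$ consist of the elements whose determinant has order prime to $p$, and let $Z$ be the Sylow $p$-subgroup of $Z(\widetilde G)$. Since $p\neq3$, we have $\widetilde G=G'\times Z$. The index of $L\cap G$ in $G$ is $q^2(q^2-q+1)$, which is prime to $p$. So $L$ contains a Sylow $p$-subgroup $P$ of $G$. The factor $\GU_1(q)$ centralizes $P$, whence $G'=G\,C_{G'}(P)$. As $G'/G$ is a cyclic $p'$-group, Alperin's theorem \cite{Alp} shows that the principal blocks of $kG'$ and $kG$ are isomorphic. By Proposition \ref{prop:tau}(5) and part (1), the principal block of $k\widetilde G$ has $40$ support $\tau$-tilting modules.

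Thus $k\GU_3(q)$ is $\tau$-tilting finite, and so is its factor algebra $k\PGU_3(q)$. Since $G$ is perfect, $O^p(\widetilde G)=G'$, and $P$ is a hyperfocal subgroup of $\widetilde G$. It maps isomorphically onto one of $\PGU_3(q)$, because $|Z(G)|$ divides $3$. Finally, $P$ is isomorphic to a Sylow $p$-subgroup of $\GU_2(q)$, which is $C_m\times C_m$ for odd $p$ and $C_m\wr C_2$ for $p=2$. In the second case $P$ contains $C_4\times C_4$, so it is not tame.
\end{proof}

\section{Applications and examples}\label{sec:app}

\begin{proof}[Proof of Corollary \ref{cor:derived}]
Let $G=\SU_3(q)$, with Sylow $p$-subgroup $P\cong C_m\times C_m$. The quotient of $N_G(P)$ by its largest normal $p'$-subgroup is $P\rtimes\mathfrak S_3$, where $\mathfrak S_3$ acts by its reflection representation. So the Brauer correspondent of the principal block $B$ of $kG$ is $k[P\rtimes\mathfrak S_3]$. It has the same fusion system as $B$, because $P$ is abelian, and it is derived equivalent to $B$ by \cite{KW}. In view of Theorem \ref{thm:unitary}, it remains to find infinitely many bricks over it. (For more general results of this kind, see \cite{Hir}.)

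Let $V$ be the two-dimensional simple $k\mathfrak S_3$-module. Since $p\geq5$, the algebra $k[P\rtimes\mathfrak S_3]$ has the graded factor algebra $(k\oplus V\oplus\operatorname{Sym}^2V)\rtimes\mathfrak S_3$. Its quiver has the vertices $\mathrm{triv}$, $V$ and $\mathrm{sgn}$. There are arrows $\alpha\colon\mathrm{triv}\to V$ and $\beta\colon\mathrm{sgn}\to V$, the two reverse arrows, and a loop $\ell$ at $V$. The paths $\ell\alpha$ and $\ell\beta$ are the only paths of length two with their end points. They are nonzero, because $V$ is a summand of $\operatorname{Sym}^2V$. The relations are homogeneous, so any representation on which all other paths of length at least two vanish is a module.

For $c\in k$, let $M_c$ have the space $k$ at $\mathrm{triv}$ and at $\mathrm{sgn}$, and $k[\ell]/(\ell^2)$ at $V$. Put $\alpha(1)=1$ and $\beta(1)=1+c\ell$, and let the reverse arrows act as zero. A homomorphism $M_c\to M_{c'}$ is determined by its component at $V$, which is multiplication by an element of $k[\ell]/(\ell^2)$. Compatibility with $\alpha$ forces this element to be a scalar. Compatibility with $\beta$ forces the scalar to vanish unless $c=c'$. So the $M_c$ are pairwise non-isomorphic bricks.
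\end{proof}

\begin{example}
Let $p=2$ and let $G=\SU_3(3)$, the simple group of order $6048$. Its hyperfocal subgroup is $C_4\wr C_2$. The algebra $kG$ is the product of its principal block, which is wild, and two blocks of defect zero. Hence $\#\stautilt kG=40\cdot2\cdot2=160$. For odd $p$, the smallest group in Theorem \ref{thm:unitary} is $\SU_3(4)$, with $p=5$ and hyperfocal subgroup $C_5\times C_5$.
\end{example}

\begin{example}
Let $G=\SU_3(q)$ be as in Theorem \ref{thm:unitary}, and let $G$ be normal of $p$-power index in a group $\widetilde G$. The simple modules of the principal block $B$ of $kG$ have different dimensions. So they are $\widetilde G$-invariant, and by Proposition \ref{prop:tau}(3) so are all support $\tau$-tilting $B$-modules. By Proposition \ref{prop:KK}, induction gives an isomorphism from $\stautilt B$ onto the corresponding poset of the principal block of $k\widetilde G$, which therefore also has $40$ elements. This applies for instance to $G_2(2)=\SU_3(3).2$ with $p=2$.
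\end{example}

\begin{remark}
The assumption $p\neq3$ is essential to our argument. For $p=3$ the factor $2\zeta+1$ in \eqref{eq:val} is not a unit, and the decomposition matrix is different. We do not know whether the conjecture of Hiramae and Kozakai holds in characteristic $3$.
\end{remark}

\end{document}
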